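\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp rate and exact asymptotics of the two-scale expansion error\\ for some stochastic homogenization problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for an elliptic equation whose random coefficients oscillate at the scale $\eps$ and have a finite range of dependence. On any Lipschitz domain, and with no regularity or smallness assumption on the coefficients, the two-scale expansion is shown to be accurate to order $\sqrt\eps$ in the energy norm, without any logarithmic loss in dimension two. The energy of the error is in fact $\eps$ times an explicit surface integral, up to $o(\eps)$. For random perturbations of periodic coefficients, we deduce an expansion to any order in the perturbation.
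\end{abstract}

\section{Introduction and presentation of the main results}

We study how far the solution to a highly oscillatory Dirichlet problem lies from its two-scale expansion. Throughout, $d\ge2$, $\D\subset\RR^d$ is a bounded Lipschitz domain with outer normal $n(x)$, $f\in L^2(\D)$, $g\in H^1(\partial\D)$, $0<\eps\le1/2$, and $u^\eps$ solves
\begin{equation}\label{eq:pb}
-\dv\left[A\left(\frac\cdot\eps\right)\nabla u^\eps\right]=f\ \text{ in }\D,\qquad u^\eps=g\ \text{ on }\partial\D .
\end{equation}

When $A$ is periodic and the data are smooth, the $H^1$ error of the two-scale expansion is $O(\sqrt\eps)$~\cite{JKO}. The smoothness assumptions can be removed by locally averaging the gradient of the homogenized solution~\cite{ZP}, and the rate persists on Lipschitz domains~\cite{Shen17}. The error comes mostly from a boundary layer, which is described by half-space problems~\cite{MV,AA,GVM,Prange}. The energy of these periodic problems, and its approximation by problems of finite depth, are discussed in~\cite{Moskow}.

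For random coefficients, Le Bris, Legoll and Thomines~\cite{LLT} considered the weakly stochastic case $A=A_{per}+\eta A_1$. They built an approximation $v^\eps_\eta$ from deterministic problems only, and proved, for $g=0$, that
\begin{equation}\label{eq:LLT}
\sqrt{\E\|u^\eps_\eta-v^\eps_\eta\|^2_{H^1(\D)}}\le C\left(\sqrt\eps+\eta\sqrt{\eps\ln(1/\eps)}+\eta^2\right).
\end{equation}
Their proof requires H\"older continuous periodic matrices and homogenized solutions in $W^{2,\infty}(\D)$. At fixed $\eta$, the bound does not vanish with $\eps$.

Optimal corrector estimates have since been obtained without any smallness assumption~\cite{AKM17,GO,GNO}. For~\eqref{eq:pb}, the closest result we know of is due to Armstrong, Kuusi and Mourrat~\cite[Section~6.4]{AKM19}. Under an additional Sobolev regularity assumption on the homogenized solution, they obtain the rate $\sqrt\eps$ if $d\ge3$, and the same rate with a logarithmic correction if $d=2$. This correction reflects the growth of the corrector, and is also present in the estimates of~\cite{WX} on Lipschitz domains. The decay of the random boundary layer in a half-space is quantified in~\cite{BFJR} for $d\ge3$.

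The aim of this article is to remove both the logarithm and the regularity assumptions, and to compute the leading term of the error. The latter yields in particular a matching lower bound.

\medskip

Let us describe the setting. We put $Q=(-1/2,1/2)^d$. The matrix $A$ is symmetric, merely measurable, and such that
\begin{equation}\label{hyp}
\begin{array}{l}
\lambda|\xi|^2\le\xi\cdot A(x,\omega)\xi\le\Lambda|\xi|^2\ \text{ for some }0<\lambda\le\Lambda,\\[2pt]
A(x+k,\omega)=A(x,\tau_k\omega)\ \text{ for }k\in\ZZ^d,\text{ where the shifts $\tau_k$ preserve the probability},\\[2pt]
\text{the restrictions of $A$ to two sets at distance at least $r_0$ are independent.}
\end{array}
\end{equation}
Fields satisfying the second condition are called stationary. We take the $\sigma$-algebra generated by $A$. By approximation with local random variables, the third condition implies that the shifts are mixing:
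\begin{equation}\label{eq:mix}
\forall Y,Y'\in L^2(\Omega),\qquad \operatorname{Cov}(Y,Y'\circ\tau_k)\to0\quad\text{as }|k|\to\infty .
\end{equation}
For $p\in\RR^d$, the corrector $w_p$ solves $\dv[A(p+\nabla w_p)]=0$ in $\RR^d$, with $\nabla w_p$ stationary and $\E\int_Q\nabla w_p=0$. We normalize it by $\int_Qw_p=0$ and write $w_i=w_{e_i}$. The homogenized matrix is given by $A^\star p=\E\int_QA(p+\nabla w_p)$, and $u^\star$ solves~\eqref{eq:pb} with $A^\star$ in place of $A(\cdot/\eps)$.

In this generality, $u^\star$ need not belong to $H^2(\D)$. We therefore measure the error at the level of gradients, by
\begin{equation}\label{eq:R}
R^\eps=\nabla u^\eps-\nabla u^\star-\sum_{i=1}^d\nabla w_i\left(\frac\cdot\eps\right)M_\eps\partial_iu^\star,
\qquad M_\eps h(x)=\frac1{|B_\eps(x)\cap\D|}\int_{B_\eps(x)\cap\D}h .
\end{equation}

The leading term of the error involves a surface energy density. Let $n$ be a unit vector, $y\in\RR^d$ and $T\ge2$. In the strip $\{-T<(x-y)\cdot n<0\}$, let $\theta$ solve
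\begin{equation}\label{eq:theta}
\left\{\begin{array}{ll}
-\dv[A\nabla\theta]=0&\text{in the strip},\\
\theta=w_p&\text{on }\{(x-y)\cdot n=0\},\\
n\cdot A\nabla\theta=0&\text{on }\{(x-y)\cdot n=-T\}.
\end{array}\right.
\end{equation}
This problem has a unique solution with subexponential growth (see Section~\ref{sec:strip}). Let $\Delta_L(y)$ be the disc of center $y$ and radius $L$ in $y+n^\perp$, and let $Z_{L,T}$ be the part of the strip that projects onto this disc. We set
\begin{equation}\label{eq:kappa}
\kappa_T(p,n,y)=\lim_{L\to\infty}\frac1{|\Delta_L|}\,\E\int_{Z_{L,T}}\nabla\theta\cdot A\nabla\theta,
\qquad\kappa(p,n,y)=\lim_{T\to\infty}\kappa_T(p,n,y).
\end{equation}
We call $n$ \emph{irrational} if it is not a multiple of a vector of $\ZZ^d$. Our main result reads as follows.

\begin{theorem}\label{th:main}
Assume~\eqref{hyp}.
\begin{enumerate}
\item[(i)] For any $s\in[1,2)$, there exists $C$, depending only on $s$, $d$, $\lambda$, $\Lambda$, $r_0$ and $\D$, such that, for all $m\ge2$ and all $\eps$,
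\begin{equation}\label{eq:upper}
\left(\E\|R^\eps\|_{L^2(\D)}^m\right)^{1/m}\le C\,m^{1/s}\sqrt\eps\left(\|f\|_{L^2(\D)}+\|g\|_{H^1(\partial\D)}\right).
\end{equation}
\item[(ii)] The limits~\eqref{eq:kappa} exist. The function $\kappa$ is $\ZZ^d$-periodic in $y$, quadratic in $p$, and $0\le\kappa\le C|p|^2$. As $\eps\to0$,
\begin{equation}\label{eq:asymp}
\frac1\eps\int_\D R^\eps\cdot A\left(\frac\cdot\eps\right)R^\eps-\int_{\partial\D}\kappa\left(\nabla u^\star(x),n(x),\frac x\eps\right)dS(x)\longrightarrow0
\end{equation}
in $L^m(\Omega)$ for every $m<\infty$.
\item[(iii)] If $n$ is irrational, then $\kappa(p,n,y)$ does not depend on $y$. It vanishes if and only if $\dv(Ap)=0$ almost surely, that is, if and only if $w_p=0$.
\end{enumerate}
\end{theorem}

The boundary values of $\nabla u^\star$ in~\eqref{eq:asymp} are well defined in $L^2(\partial\D)$, by Lemma~\ref{lem:reg} below. If $n(x)$ is irrational almost everywhere, for instance if $\D$ is strictly convex, the rescaled energy thus converges to a deterministic limit.

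Take for $\D$ a ball centered at $0$, with $f=1$ and $g=0$. Then $\nabla u^\star=-x/\operatorname{tr}A^\star$. Since $\{p:w_p=0\}$ is a linear space, the limit is positive unless all the correctors vanish. \emph{The rate $\sqrt\eps$ is therefore optimal for every medium with a nonzero corrector, in every dimension $d\ge2$.} We do not obtain a rate in~\eqref{eq:asymp}, nor almost sure convergence.

When $u^\star\in H^2(\D)$, the average $M_\eps$ can be dispensed with.

\begin{corollary}\label{cor}
Assume~\eqref{hyp} and $u^\star\in H^2(\D)$. Let $v^\eps=u^\star+\eps\sum_iw_i(\cdot/\eps)\partial_iu^\star$. Then
\[
\E\|u^\eps-v^\eps\|^2_{H^1(\D)}\le C\eps\|u^\star\|^2_{H^2(\D)},
\]
and~\eqref{eq:asymp} holds in $L^1(\Omega)$ with $\nabla(u^\eps-v^\eps)$ in place of $R^\eps$.
\end{corollary}

\begin{remark}
Theorem~\ref{th:main} also gives the bias of the approximation of $A^\star$ computed on a cube of integer side $L$ with Dirichlet conditions, the order $1/L$ of which is discussed in~\cite{BFJR}. Take $\D=(0,1)^d$, $\eps=1/L$, $f=0$, $g=p\cdot x$, and set $p\cdot A_Lp=\int_\D\nabla u^\eps\cdot A(\cdot/\eps)\nabla u^\eps$. We have $\nabla u^\eps=P+R^\eps$ with $P=p+\nabla w_p(\cdot/\eps)$. As $A(\cdot/\eps)P$ is divergence free,
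\[
p\cdot A_Lp=\int_\D R^\eps\cdot A(\cdot/\eps)R^\eps+\int_\D(2p-P)\cdot A(\cdot/\eps)P .
\]
The last integral has expectation $p\cdot A^\star p$. Hence
\[
p\cdot(\E A_L-A^\star)p=\frac1L\sum_{i=1}^d\big[\kappa(p,e_i,0)+\kappa(p,-e_i,0)\big]+o(1/L).
\]
\end{remark}

We now return to the model of~\cite{LLT}, namely $g=0$ and
\begin{equation}\label{eq:weak}
A_\eta=A_{per}+\eta A_1,\qquad A_1(x,\omega)=\sum_{k\in\ZZ^d}\mathbf 1_{Q+k}(x)X_k(\omega)B_{per}(x).
\end{equation}
The matrices $A_{per}$ and $B_{per}$ are symmetric, bounded and periodic, $A_{per}$ is uniformly elliptic, and the $X_k$ are bounded i.i.d.\ random variables. The largest symmetric interval on which $A_\eta$ is uniformly elliptic is $(-\eta_0,\eta_0)$, where
\[
1/\eta_0=\big\|A_{per}^{-1/2}A_1A_{per}^{-1/2}\big\|_{L^\infty(\RR^d\times\Omega)} .
\]
On this interval, $A_\eta$ satisfies~\eqref{hyp}. We denote by $u^\eps_\eta$ the solution to~\eqref{eq:pb}. We show in Section~\ref{sec:eta} that the correctors and the homogenized solution of $A_\eta$ expand as $\sum_j\eta^j\nabla w_i^{(j)}$ and $\sum_j\eta^ju^{(j)}$. The coefficients are computed recursively, by inverting only the periodic operator and its homogenized operator. For $N\ge0$, let
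\[
V^\eps_{\eta,N}=\sum_{j=0}^N\eta^j\left[\nabla u^{(j)}+\sum_{a+b=j}\sum_{i=1}^d\nabla w_i^{(a)}\left(\frac\cdot\eps\right)M_\eps\partial_iu^{(b)}\right].
\]

To write the approximation of~\cite{LLT}, introduce a periodic function $\psi_i$, and a function $\chi_i$ with $\nabla\chi_i\in L^2(\RR^d)$ and $\chi_i\to0$ at infinity, such that
\[
-\dv[A_{per}\nabla\psi_i]=\dv\big[B_{per}(e_i+\nabla w_i^{(0)})\big],\qquad
-\dv[A_{per}\nabla\chi_i]=\dv\big[\mathbf 1_QB_{per}(e_i+\nabla w_i^{(0)})\big].
\]
With $I_\eps=\{k\in\ZZ^d:\eps(Q+k)\cap\D\ne\emptyset\}$, set
\begin{equation}\label{eq:W}
W_i=\E(X_0)\psi_i+\sum_{k\in I_\eps}(X_k-\E(X_0))\chi_i(\cdot-k).
\end{equation}
The function $v^\eps_\eta$ in~\eqref{eq:LLT} is then
\[
v^\eps_\eta=u^{(0)}+\eta u^{(1)}+\eps\sum_{i=1}^d\left[w_i^{(0)}\left(\frac\cdot\eps\right)\partial_i\big(u^{(0)}+\eta u^{(1)}\big)+\eta W_i\left(\frac\cdot\eps\right)\partial_iu^{(0)}\right].
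\]

\begin{theorem}\label{th:weak}
Assume~\eqref{eq:weak} and $g=0$, and fix $0<\eta_1<\eta_0$. There exists $C$, independent of $\eps$, $\eta$ and $N$, such that the following holds for $|\eta|\le\eta_1$.
\begin{enumerate}
\item[(i)] For every $N\ge0$,
\[
\sqrt{\E\|\nabla u^\eps_\eta-V^\eps_{\eta,N}\|^2_{L^2(\D)}}\le C\left(\sqrt\eps+\left(\frac{|\eta|}{\eta_1}\right)^{N+1}\right)\|f\|_{L^2(\D)} .
\]
\item[(ii)] If $u^{(0)}$ and $u^{(1)}$ belong to $H^2(\D)$, then $\sqrt{\E\|u^\eps_\eta-v^\eps_\eta\|^2_{H^1(\D)}}\le C(\sqrt\eps+\eta^2)$.
\end{enumerate}
\end{theorem}

By Young's inequality, the rate in (ii) is equivalent to that in~\eqref{eq:LLT}. The gain in (ii) lies in the assumptions: the coefficients are only measurable, and the $H^2$ condition holds for any $f\in L^2(\D)$ as soon as $\D$ is convex or $C^{1,1}$. The gain in the rate is in (i). For any fixed $\eta\in(-\eta_0,\eta_0)$, a number of terms of order $\ln(1/\eps)$ yields the optimal accuracy $\sqrt\eps$. The power $N+1$ cannot be improved in general: if $X_k=1$ and $B_{per}=A_{per}$, then $u^\eps_\eta=u^\eps_0/(1+\eta)$ and $V^\eps_{\eta,N}=\sum_{j\le N}(-\eta)^jV^\eps_{0,0}$.

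\medskip

Two observations underlie Theorem~\ref{th:main}. First, at distance $r$ from the boundary, only the oscillations of the corrector over distances of order $r$ matter. Their contributions are summable over dyadic values of $r$, even when $d=2$. Second, by Hardy's inequality, the energy of the error concentrates in a layer of width $O(\eps)$. In such a layer, the problem is local and can be blown up.

The expansion in $\eta$ is carried out in Section~\ref{sec:eta}. The estimates in $\eps$ are stated in Section~\ref{sec:eps}, the main results are deduced in Section~\ref{sec:main}, and the estimates themselves are proved in Section~\ref{sec:proofs}.

\section{Expansion in powers of $\eta$}\label{sec:eta}

We write $Y^\eps=Y(\cdot/\eps)$. For $m\ge2$, we denote by $\|\cdot\|_m$ the norm of $L^m(\Omega;L^2(\D))$ and, for stationary $Y$, by $\tn Y_m$ the norm of $Y$ in $L^m(\Omega;L^2(Q))$. Any translate of $Q$ is covered by $2^d$ cells. Minkowski's inequality thus gives
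\begin{equation}\label{eq:conv}
\tn{Y(\cdot+y)}_m\le C\tn Y_m,\qquad\tn{h*Y}_m\le C\|h\|_{L^1(\RR^d)}\tn Y_m .
\end{equation}

\begin{lemma}\label{lem:M}
Let $Y$ be stationary, $h\in L^2(\D)$, $U\subset\D$ and $U^+=\{x\in\D:\dist(x,U)<\eps\}$. Then $\|\mathbf 1_UY^\eps M_\eps h\|_m\le C\tn Y_m\|h\|_{L^2(U^+)}$.
\end{lemma}

\begin{proof}
Since $|B_\eps(x)\cap\D|\ge c\eps^d$, the inequality of Jensen and the theorem of Fubini yield
\[
\int_U|Y^\eps M_\eps h|^2\le C\int_{U^+}|h(y)|^2\Big(\int_{B_1(y/\eps)}|Y|^2\Big)dy .
\]
We conclude by Minkowski's inequality in $L^{m/2}(\Omega)$.
\end{proof}

Let $w^\eta_p$, $A^\star_\eta$ and $u^\star_\eta$ be associated with $A_\eta$, and let $V^\eps_\eta=\nabla u^\star_\eta+\sum_i(\nabla w_i^\eta)^\eps M_\eps\partial_iu^\star_\eta$. The next lemma rests on the classical analyticity of the corrector with respect to the coefficients (see~\cite{GP}).

\begin{lemma}\label{lem:taylor}
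For $|\eta|\le\eta_1<\eta_0$, we have $\|V^\eps_\eta-V^\eps_{\eta,N}\|_2\le C(|\eta|/\eta_1)^{N+1}\|f\|_{L^2(\D)}$, with $C$ independent of $\eps$, $\eta$ and $N$.
\end{lemma}

\begin{proof}
For $\eta\in\mathbb C$ and $\xi\in\mathbb C^d$, we have $\operatorname{Re}(\bar\xi\cdot A_\eta\xi)\ge(1-|\eta|/\eta_0)\,\bar\xi\cdot A_{per}\xi$. We apply the Lax--Milgram theorem in the space of complex stationary gradients with zero mean. It shows that $\eta\mapsto\nabla w_p^\eta$ is holomorphic for the norm $\tn\cdot_2$ in the disc $|\eta|<\eta_0$. The matrix $A^\star_\eta$ is then holomorphic. It is also coercive, because
\[
\bar p\cdot A^\star_\eta p=\E\int_Q\overline{(p+\nabla w_p^\eta)}\cdot A_\eta(p+\nabla w_p^\eta).
\]
Hence $\eta\mapsto u^\star_\eta\in H^1_0(\D)$ is holomorphic as well.

Fix $\eta_2\in(\eta_1,\eta_0)$. By Lemma~\ref{lem:M}, $\eta\mapsto V^\eps_\eta$ is holomorphic for the norm $\|\cdot\|_2$, and bounded by $C\|f\|_{L^2(\D)}$ on $|\eta|\le\eta_2$, uniformly in $\eps$. Its Taylor polynomial of degree $N$ is $V^\eps_{\eta,N}$, and Cauchy's estimates give the result.
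\end{proof}

Set $P_i^{(0)}=e_i+\nabla w_i^{(0)}$, and $P_i^{(j)}=\nabla w_i^{(j)}$ for $j\ge1$. Write $A^\star_\eta=\sum_j\eta^jA^{(j)}$. Identifying the powers of $\eta$, we find, for $j\ge1$,
\begin{gather*}
-\dv\big[A_{per}P_i^{(j)}\big]=\dv\big[A_1P_i^{(j-1)}\big],\qquad A^{(j)}e_i=\E\int_Q\big(A_{per}P_i^{(j)}+A_1P_i^{(j-1)}\big),\\
-\dv\big[A^{(0)}\nabla u^{(j)}\big]=\sum_{a=1}^j\dv\big[A^{(a)}\nabla u^{(j-a)}\big],\qquad u^{(j)}\in H^1_0(\D).
\end{gather*}
Testing the first equation with $\nabla w^{(0)}_l$ gives $A^{(1)}_{li}=\E(X_0)\int_QP_l^{(0)}\cdot B_{per}P_i^{(0)}$. In the notation of~\cite{LLT}, we thus have $u^{(0)}=u_0^\star$ and $u^{(1)}=\E(X_0)\overline u_1^\star$.

\begin{lemma}\label{lem:chi}
The function $\chi_i$ exists, is unique, and $\int_{B_r}\chi_i^2\le C\ln r$ for $r\ge2$. Moreover,
\begin{equation}\label{eq:w1}
\nabla w_i^{(1)}=\E(X_0)\nabla\psi_i+\sum_{k\in\ZZ^d}(X_k-\E(X_0))\nabla\chi_i(\cdot-k).
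\end{equation}
\end{lemma}

\begin{proof}
The Lax--Milgram theorem provides a unique $\nabla\chi_i\in L^2(\RR^d)$. Let $r\ge\sqrt d$, let $h\in L^2(\RR^d)^d$ vanish in $B_r$, and let $z$ solve $-\dv[A_{per}\nabla z]=\dv h$ with $\nabla z\in L^2(\RR^d)$. As $z$ is $A_{per}$-harmonic in $B_r$, the large-scale Lipschitz estimate of Avellaneda and Lin~\cite{AL} gives $\|\nabla z\|_{L^2(Q)}\le Cr^{-d/2}\|\nabla z\|_{L^2(B_r)}$. This estimate holds for measurable periodic coefficients~\cite{Shen18}. Therefore
\[
\int h\cdot\nabla\chi_i=\int_QB_{per}P_i^{(0)}\cdot\nabla z\le Cr^{-d/2}\|h\|_{L^2},
\qquad\text{so that}\qquad\int_{|x|>r}|\nabla\chi_i|^2\le Cr^{-d}.
\]
By Poincar\'e's inequality on dyadic annuli, the means of $\chi_i$ on these annuli converge. Normalizing the limit to zero, we get $\int_{r<|x|<4r}\chi_i^2\le Cr^{2-d}$. This gives the bound on $\int_{B_r}\chi_i^2$. By the local boundedness of solutions, it also gives $|\chi_i(x)|\le C|x|^{1-d}$ for large $|x|$.

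The terms of the series in~\eqref{eq:w1} are orthogonal and $\nabla\chi_i\in L^2(\RR^d)$, so the series converges in $L^2(\Omega;L^2_{loc})$. The right-hand side is thus a stationary gradient with zero mean. It solves the equation for $P_i^{(1)}$, and~\eqref{eq:w1} follows by uniqueness.
\end{proof}

\section{Two-scale expansion in powers of $\eps$}\label{sec:eps}

In this section, $A$ is any matrix satisfying~\eqref{hyp}. The proofs are postponed to Section~\ref{sec:proofs}.

Let $q_p=A(p+\nabla w_p)-A^\star p$ and $q_i=q_{e_i}$, and let $\Gamma_t$ be the heat kernel of $\dv[A^\star\nabla\cdot]$. We use the following result of Armstrong, Kuusi and Mourrat~\cite[Theorem~1]{AKM17}. If $r_0=1$, $s<2$, $|p|=1$ and $t\ge1$, then each of the random variables
\[
X=(\Gamma_t*\nabla w_p)(0),\qquad(\Gamma_t*q_p)(0),\qquad\big(\Gamma_t*[(p+\nabla w_p)\cdot A(p+\nabla w_p)]\big)(0)-p\cdot A^\star p
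\]
satisfies $\E\exp[(t^{d/4}|X|/C)^s]\le2$, with $C=C(s,d,\lambda,\Lambda)$.

A dilation by an integer reduces any $r_0$ to $1$, and the translates $A(\cdot+y)$ also satisfy~\eqref{hyp}. The third bound controls $\tn{\nabla w_p}_m$, and~\eqref{eq:conv} takes care of small times. We thus have, for $Y\in\{\nabla w_i,q_i\}$, $m\ge2$ and $t\ge0$,
\begin{equation}\label{eq:decay}
\tn{\Gamma_t*Y}_m\le K_m(1+t)^{-\gamma/2},\qquad\text{with }\gamma=3/4\ \text{ and }\ K_m=Cm^{1/s}\ge1.
\end{equation}

\begin{remark}
The finite range of dependence is used only through~\eqref{eq:decay}, where any $\gamma\in(1/2,1)$ would do, and through~\eqref{eq:mix}. The latter is not needed for~\eqref{eq:upper}.

The threshold $1/2$ is sharp for~\eqref{eq:upper}. Let $A=a(x_1)\operatorname{Id}$, where $a$ takes nondegenerate i.i.d.\ values on unit intervals. Then~\eqref{eq:decay} holds with $\gamma=1/2$, and $w_1$ is an interpolated centered random walk in $x_1$. Take $\D=(0,1)^d$, $f=0$ and $g=x_1$. The error $R^\eps$ is the gradient of a function with trace $-\eps w_1(x_1/\eps)$. The increments of this trace have variance at least $c\eps|x_1-y_1|$ when $|x_1-y_1|\ge2\eps$. Its $H^{1/2}$ seminorm on the face $\{x_d=0\}$ then gives $\E\|R^\eps\|^2_{L^2(\D)}\ge c\eps\ln(1/\eps)$ for small $\eps$.
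\end{remark}

We begin with the homogenized solution. Let $\delta=\dist(\cdot,\partial\D)$ and $\D_t=\{x\in\D:\delta(x)<t\}$. Let $\G$ be the closure of $C^\infty(\overline\D)^d$ for the norm defined by
\[
[G]^2=\sup_{t>0}\frac1t\int_{\D_t}\big(|G|^2+\delta^2|\nabla G|^2\big).
\]
Letting $t\to0$ shows that $\|G\|_{L^2(\partial\D)}\le C[G]$ for smooth $G$. Every $G\in\G$ therefore has a trace in $L^2(\partial\D)$.

\begin{lemma}\label{lem:reg}
We have $\nabla u^\star\in\G$ and $[\nabla u^\star]\le C(\|f\|_{L^2(\D)}+\|g\|_{H^1(\partial\D)})$.
\end{lemma}

For $G\in\G$, we introduce the field $F^\eps[G]=\sum_i(\nabla w_i)^\eps M_\eps G_i$ and the random variables
\begin{align*}
\En^\eps_T[G]&=\inf_{z\in H^1_0(\D)}\int_{\D_{T\eps}}(F^\eps[G]-\nabla z)\cdot A^\eps(F^\eps[G]-\nabla z),\\
b^\eps[G]&=\sup\left\{\int_\D\nabla\xi\cdot\big(A^\eps(G+F^\eps[G])-A^\star G\big):\ \xi\in C_c^\infty(\D),\ \|\nabla\xi\|_{L^2}\le1\right\}.
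\end{align*}
We write $\En^\eps[G]$ for the infimum in which $\D_{T\eps}$ is replaced by $\D$. It is the energy of the boundary layer, whereas $b^\eps[G]$ is the residual in the equation. Both $\sqrt{\En^\eps[G]}$ and $b^\eps[G]$ are seminorms in $G$, and $\En_T^\eps$ is nondecreasing in $T$ and bounded by $\En^\eps$.

\begin{prop}\label{prop:upper}
Let $G\in\G$ and $m\ge2$. Then
\begin{gather}
\big\|\sqrt{\En^\eps[G]}\big\|_{L^m(\Omega)}+\|b^\eps[G]\|_{L^m(\Omega)}\le CK_m\sqrt\eps\,[G],\label{eq:U1}\\
\|b^\eps[G]\|_{L^m(\Omega)}=o(\sqrt\eps)\quad\text{as }\eps\to0.\label{eq:U2}
\end{gather}
Moreover, there exists $t_0>0$, depending only on $\D$, such that, for $2\le T\le t_0/\eps$,
\begin{equation}\label{eq:U3}
\big\|\sqrt{\En^\eps[G]}-\sqrt{\En_T^\eps[G]}\big\|_{L^m(\Omega)}\le\frac{CK_m}{\ln T}\sqrt\eps\,[G].
\end{equation}
\end{prop}

It thus remains to understand a layer whose width is a fixed multiple of $\eps$.

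\begin{prop}\label{prop:strip}
Fix $T\ge2$. The limit $\kappa_T(p,n,y)$ exists. It is a nonnegative quadratic form in $p$, is periodic in $y$, and depends on $y$ only through $y\cdot n$. For any $G\in C^\infty(\overline\D)^d$,
\[
\frac1\eps\En^\eps_T[G]-\int_{\partial\D}\kappa_T\left(G(x),n(x),\frac x\eps\right)dS(x)\longrightarrow0\quad\text{in }L^1(\Omega).
\]
If $n$ is irrational, then $\kappa_T$ does not depend on $y$, and $\kappa_T(p,n,y)=0$ if and only if $\nabla w_p=0$.
\end{prop}

Our last result is deterministic, and serves to remove $M_\eps$. For $l\in\ZZ^d$ and $\alpha\in(0,1)$, let
\[
\mathcal M_l(F)=\sup_{x\in Q+l,\ 0<r\le1}r^{2-d-2\alpha}\int_{B_r(x)}|F|^2 .
\]

\begin{lemma}\label{lem:remove}
There exists $\alpha=\alpha(d,\lambda,\Lambda)$ with the following property. Let $-\dv[A\nabla W]=\dv F$ in $\RR^d$, and set
\[
\mathcal N_l(W)=\mathcal M_l(F)+\int_{B_{2\sqrt d}(l)}|\nabla W|^2+\int_{Q+l}W^2 .
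\]
Then $\mathcal M_l(\nabla W)\le C\mathcal N_l(W)$. For any $h\in H^1(\D)$, there exist numbers $a_l\ge0$, independent of $A$ and $W$, such that $\sum_la_l\le C\|h\|^2_{H^1(\D)}$ and
\[
\big\|\nabla(\eps W^\eps h)-(\nabla W)^\eps M_\eps h\big\|^2_{L^2(\D)}+\|\eps W^\eps h\|^2_{L^2(\partial\D)}\le\eps^2\sum_{|l|\le C/\eps}a_l\,\mathcal N_l(W).
\]
\end{lemma}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:weak}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{Step 1: Decomposition of the error.}
Let $G=\nabla u^\star$, so that $R^\eps=\nabla(u^\eps-u^\star)-F^\eps[G]$ with $u^\eps-u^\star\in H^1_0(\D)$. We endow $L^2(\D)^d$ with the scalar product defined by $A^\eps$. The component of $R^\eps$ orthogonal to $\nabla H^1_0(\D)$ has squared norm $\En^\eps[G]$. For $\xi\in H^1_0(\D)$, the equations for $u^\eps$ and $u^\star$ give
\[
\int_\D\nabla\xi\cdot A^\eps R^\eps=\int_\D\nabla\xi\cdot\big(A^\star G-A^\eps(G+F^\eps[G])\big),
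\]
which controls the other component. Hence
\begin{equation}\label{eq:pyth}
0\le\int_\D R^\eps\cdot A^\eps R^\eps-\En^\eps[G]\le\lambda^{-1}b^\eps[G]^2 .
\end{equation}
Assertion (i) follows from~\eqref{eq:U1} and Lemma~\ref{lem:reg}.

\smallskip\noindent
\textbf{Step 2: The limit $T\to\infty$.}
Fix $p$, $n$ and $y$. We apply Propositions~\ref{prop:upper} and~\ref{prop:strip} to the matrix $A(\cdot+y)$, in a unit cube having a face in $n^\perp$ with outer normal $n$. We take $G=\beta p$, where $\beta$ is a fixed smooth bump function whose support meets the boundary only inside this face. We obtain
\[
\eps^{-1}\E\,\En^\eps_T[G]\longrightarrow\kappa_T(p,n,y)\int_{n^\perp}\beta^2 .
\]
The constants in~\eqref{eq:U1} and~\eqref{eq:U3} do not depend on $n$ or $y$. Therefore
\[
\kappa_T\le C|p|^2\qquad\text{and}\qquad0\le\kappa_{T'}-\kappa_T\le\frac{C|p|^2}{\ln T}\quad\text{for }2\le T\le T'.
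\]
So $\kappa_T$ increases to $\kappa$, uniformly with respect to $n$, $y$ and $|p|\le1$. The properties of $\kappa$, and in particular (iii), follow from Proposition~\ref{prop:strip}.

\smallskip\noindent
\textbf{Step 3: Conclusion.}
Let $\mathcal I^\eps[G]=\int_{\partial\D}\kappa(G(x),n(x),x/\eps)\,dS(x)$. For smooth $G$, we combine Proposition~\ref{prop:strip}, \eqref{eq:U3} and Step~2, letting first $\eps\to0$ and next $T\to\infty$. This gives
\[
\sqrt{\eps^{-1}\En^\eps[G]}-\sqrt{\mathcal I^\eps[G]}\longrightarrow0\quad\text{in }L^2(\Omega).
\]
Both terms are seminorms in $G$, bounded in $L^2(\Omega)$ by $C[G]$. The convergence thus extends to all $G\in\G$, and in particular to $\nabla u^\star$. With~\eqref{eq:pyth} and~\eqref{eq:U2}, we obtain~\eqref{eq:asymp} in $L^1(\Omega)$. All moments are bounded by (i), and the convergence in $L^m(\Omega)$ follows by interpolation.
\end{proof}

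\begin{proof}[Proof of Corollary~\ref{cor}]
We apply Lemma~\ref{lem:remove} with $W=w_i$, $F=Ae_i$ and $h=\partial_iu^\star$. Let $r=1/\eps$ and $|l|\le Cr$. By~\eqref{eq:pot} below, $\tn{w_i-\Gamma_{r^2}*w_i}_2\le Cr^{1-\gamma}$. Moreover,
\[
\int_{Q+l}\Gamma_{r^2}*w_i-\int_Q\Gamma_{r^2}*w_i=\int_0^1\int_{Q+tl}l\cdot(\Gamma_{r^2}*\nabla w_i)\,dx\,dt
\]
is bounded in $L^2(\Omega)$ by $Cr^{1-\gamma}$, in view of~\eqref{eq:conv} and~\eqref{eq:decay}. Since $\int_Qw_i=0$, Poincar\'e's inequality on $Q+l$ yields $\E\,\mathcal N_l(w_i)\le C\eps^{2\gamma-2}$. Consequently,
\[
\|\nabla(u^\eps-v^\eps)-R^\eps\|_2^2+\E\|u^\eps-v^\eps\|^2_{L^2(\partial\D)}\le C\eps^{2\gamma}\|u^\star\|^2_{H^2(\D)},
\]
and $2\gamma>1$. We conclude using Theorem~\ref{th:main} and the inequality
\begin{equation}\label{eq:poinc}
\|v\|_{H^1(\D)}\le C\big(\|\nabla v\|_{L^2(\D)}+\|v\|_{L^2(\partial\D)}\big).\qedhere
\end{equation}
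\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
The matrices $A_\eta$ satisfy~\eqref{hyp} uniformly for $|\eta|\le\eta_1$. Assertion (i) is thus the sum of~\eqref{eq:upper} and of the bound of Lemma~\ref{lem:taylor}.

We turn to (ii). Let $\E_\eps$ be the conditional expectation given $(X_k)_{k\in I_\eps}$. It is a contraction for $\|\cdot\|_2$, and it leaves $u^\eps_\eta$ unchanged. By (i),
\[
\|\nabla u^\eps_\eta-\E_\eps V^\eps_{\eta,1}\|_2\le C(\sqrt\eps+\eta^2).
\]
By~\eqref{eq:w1}, $\E_\eps\nabla w_i^{(1)}=\nabla W_i$. Hence $\nabla v^\eps_\eta-\E_\eps V^\eps_{\eta,1}$ is a sum of terms $\nabla(\eps W^\eps h)-(\nabla W)^\eps M_\eps h$, where $W\in\{w_i^{(0)},W_i\}$ and $h$ is deterministic and bounded in $H^1(\D)$. On $\partial\D$, $v^\eps_\eta-u^\eps_\eta$ is the sum of the corresponding terms $\eps W^\eps h$.

We use Lemma~\ref{lem:remove} with the matrix $A_{per}$. We have $\mathcal N_l(w_i^{(0)})\le C$, whence $\mathcal M_l(P_i^{(0)})\le C$. The function $W_i$ solves $-\dv[A_{per}\nabla W_i]=\dv F$ with $|F|\le C|P_i^{(0)}|$, so that $\mathcal M_l(F)\le C$. By independence of the $X_k$ and Lemma~\ref{lem:chi}, for $|l|\le C/\eps$,
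\[
\E\,\mathcal N_l(W_i)\le C+C\int_{\RR^d}|\nabla\chi_i|^2+C\int_{B_{C/\eps}}\chi_i^2\le C\ln(1/\eps).
\]
All the terms above are therefore $O(\eps\sqrt{\ln(1/\eps)})$ in mean square, and (ii) follows from~\eqref{eq:poinc}.
\end{proof}

\section{Proofs of the two-scale estimates}\label{sec:proofs}

We cover $\partial\D$ by finitely many cylinders, in each of which $\D$ is the region above a Lipschitz graph. Near the boundary, $\delta$ is nondecreasing along vertical lines, and comparable to the height above the graph. For $t$ smaller than some $t_0$, the layer $\D_t$ thus meets each vertical line along a segment issued from the boundary. The one-dimensional Hardy inequality on these segments gives
\begin{equation}\label{eq:hardy}
\forall t\le t_0,\quad\forall z\in H^1_0(\D),\qquad\int_{\D_t}\frac{z^2}{\delta^2}\le C\int_{\D_t}|\nabla z|^2 .
\end{equation}

\subsection{Upper bounds}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
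We use the decomposition of~\cite{Shen17}. Write $u^\star=u_1+u_2$, where $u_1$ is the convolution of $f\mathbf 1_\D$ with the fundamental solution of $-\dv[A^\star\nabla\cdot]$. Then $\|u_1\|_{H^2(\D)}+\|u_1\|_{H^1(\partial\D)}\le C\|f\|_{L^2(\D)}$. Since $\int_{\D_t}|G|^2\le Ct\|G\|^2_{H^1(\D)}$, the space $H^1(\D)^d$ embeds continuously in $\G$. This settles the case of $\nabla u_1$.

The function $u_2$ is $A^\star$-harmonic, with trace in $H^1(\partial\D)$. Denote by $v^*$ the nontangential maximal function of $v$. By the solvability of the $L^2$ regularity problem on Lipschitz domains~\cite{JK,Verchota,Shen18}, $\nabla u_2$ has nontangential limits almost everywhere, and $\|(\nabla u_2)^*\|_{L^2(\partial\D)}\le C\|u_2\|_{H^1(\partial\D)}$.

We localize with a smooth partition of unity. The interior piece is smooth, and is controlled by interior estimates. Let $\zeta$ be a piece supported in a cylinder with upward direction $e$. If $v$ is $A^\star$-harmonic, interior estimates give $|v|+\delta|\nabla v|\le Cv^*(\hat x)$ at the points above $\hat x\in\partial\D$. Here $v^*$ may be computed on truncated vertical cones. It follows that $[\zeta v]\le C\|v^*\|_{L^2}$.

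The choice $v=\nabla u_2$ gives the claimed bound. For $v=\nabla u_2(\cdot+re)-\nabla u_2$, the function $v^*$ is dominated by $2(\nabla u_2)^*$. It tends to zero almost everywhere as $r\to0^+$, because nontangential limits exist. The smooth fields $\zeta\nabla u_2(\cdot+re)$ thus converge to $\zeta\nabla u_2$ for the norm $[\cdot]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The proof uses truncated versions of the corrector and of the flux corrector of~\cite{JKO,GNO}. Heat kernel decompositions of this kind are used in~\cite{AKM19}, and a dyadic treatment of the boundary appears in~\cite{FR}.

\smallskip\noindent
\textbf{Step 1: Potentials at scale $r$.}
For $r\ge1$, set
\begin{gather*}
\varphi_i^r=w_i-\Gamma_{r^2}*w_i=-\int_0^{r^2}\dv\big[A^\star(\Gamma_t*\nabla w_i)\big]dt,\\
(\sigma_i^r)_{ab}=\int_0^{r^2}\Big((A^\star\nabla)_a\,\Gamma_t*(q_i)_b-(A^\star\nabla)_b\,\Gamma_t*(q_i)_a\Big)dt .
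\end{gather*}
These fields are stationary, and $\sigma_i^r$ is skew-symmetric. We write $(\dv\sigma)_a=\sum_b\partial_b\sigma_{ab}$. The heat equation and the relation $\dv q_i=0$ give
\[
\nabla w_i=\nabla\varphi_i^r+\Gamma_{r^2}*\nabla w_i,\qquad q_i=\dv\sigma_i^r+\Gamma_{r^2}*q_i .
\]
Writing $\nabla\Gamma_t=\nabla\Gamma_{t/2}*\Gamma_{t/2}$, we deduce from~\eqref{eq:conv} and~\eqref{eq:decay} that
\begin{equation}\label{eq:pot}
\tn{\varphi_i^r}_m+\tn{\sigma_i^r}_m\le CK_m\int_0^{r^2}t^{-1/2}(1+t)^{-\gamma/2}dt\le CK_mr^{1-\gamma}.
\end{equation}
By skew-symmetry, for any Lipschitz function $h$ and any $\xi\in C_c^\infty(\D)$,
\begin{equation}\label{eq:skew}
\int_\D h\,q_i^\eps\cdot\nabla\xi=\int_\D\big(h\,(\Gamma_{r^2}*q_i)^\eps-\eps(\sigma_i^r)^\eps\nabla h\big)\cdot\nabla\xi .
\end{equation}

\noindent
\textbf{Step 2: Dyadic layers.}
Let $(\zeta_j)_{j\ge0}$ be a partition of unity of $\D$ made of Lipschitz functions of $\delta$, with $|\nabla\zeta_j|\le C(2^j\eps)^{-1}$. We require that $\zeta_0$ be supported in $\{\delta\le4\eps\}$, and $\zeta_j$ in $\{2^j\eps\le\delta\le2^{j+2}\eps\}$ for $j\ge1$. Only finitely many $\zeta_j$ are nonzero.

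Set $h_{ij}=\zeta_jM_\eps G_i$. For $j\ge1$, this function is Lipschitz and compactly supported, and $\nabla M_\eps G_i=M_\eps\nabla G_i$ on its support. By Lemma~\ref{lem:M} and the definition of $[G]$, any stationary $Y$ satisfies
\begin{equation}\label{eq:layer}
\|Y^\eps h_{ij}\|_m\le C\tn Y_m(2^j\eps)^{1/2}[G]\quad(j\ge0),\qquad
\|Y^\eps\nabla h_{ij}\|_m\le C\tn Y_m(2^j\eps)^{-1/2}[G]\quad(j\ge1).
\end{equation}
We now use the potential at scale $r=2^j$ in the layer $j$. The function $z^\eps=\eps\sum_i\sum_{j\ge1}(\varphi_i^{2^j})^\eps h_{ij}$ belongs to $H^1_0(\D)$, and
\[
H:=F^\eps[G]-\nabla z^\eps=\sum_{j\ge0}H_j,
\]
where $H_0=\sum_i(\nabla w_i)^\eps h_{i0}$ and, for $j\ge1$,
\[
H_j=\sum_i\Big((\Gamma_{4^j}*\nabla w_i)^\eps h_{ij}-\eps(\varphi_i^{2^j})^\eps\nabla h_{ij}\Big).
\]
Collecting~\eqref{eq:decay}, \eqref{eq:pot} and~\eqref{eq:layer}, we obtain
\begin{equation}\label{eq:Hj}
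\|H_j\|_m\le CK_m\Big(2^{-j\gamma}(2^j\eps)^{1/2}+\eps\,2^{j(1-\gamma)}(2^j\eps)^{-1/2}\Big)[G]\le CK_m\sqrt\eps\,2^{-j(\gamma-1/2)}[G].
\end{equation}
This is summable in $j$ since $\gamma>1/2$. As $\En^\eps[G]\le\Lambda\|H\|^2_{L^2(\D)}$, the bound on $\En^\eps$ in~\eqref{eq:U1} follows.

\smallskip\noindent
\textbf{Step 3: The residual.}
We have
\[
A^\eps(G+F^\eps[G])-A^\star G=(A^\eps-A^\star)(G-M_\eps G)+\sum_i\sum_{j\ge0}q_i^\eps h_{ij}.
\]
Treating separately $\D_{2\eps}$ and its complement, we get
\[
\|G-M_\eps G\|_{L^2(\D)}\le C\|G\|_{L^2(\D_{3\eps})}+\eps\|\nabla G\|_{L^2(\D\setminus\D_\eps)}\le C\sqrt\eps\,[G],
\]
where $\nabla G$ has been summed over dyadic layers. The term $j=0$ is bounded by~\eqref{eq:layer}. For $j\ge1$, we use~\eqref{eq:skew} with $r=2^j$, and estimate the resulting field exactly as in~\eqref{eq:Hj}. This completes the proof of~\eqref{eq:U1}.

If $G$ is smooth, then $|M_\eps G-G|\le C\eps$, so the residual equals $\sum_iq_i^\eps G_i$ up to $O(\eps)$ in the norm $\|\cdot\|_m$. Identity~\eqref{eq:skew} with $h=G_i$ and $r=1/\eps$ gives $\|b^\eps[G]\|_{L^m(\Omega)}=O(\eps^\gamma)=o(\sqrt\eps)$. By density and~\eqref{eq:U1}, we obtain~\eqref{eq:U2} for all $G\in\G$.

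\smallskip\noindent
\textbf{Step 4: Reduction to a thin layer.}
We may replace $F^\eps[G]$ by $H$ in the definitions of $\En^\eps$ and $\En^\eps_T$. Let $\zeta$ be equal to $1$ for $\delta\le\sqrt T\eps$, to $0$ for $\delta\ge T\eps$, and affine in $\ln\delta$ in between. Then $|\nabla\zeta|\le2/(\delta\ln T)$. For $z\in H^1_0(\D)$, we write
\[
H-\nabla(\zeta z)=\zeta(H-\nabla z)+(1-\zeta)H-z\nabla\zeta .
\]
Let $z$ run through a minimizing sequence for $\En^\eps_T$. Comparison with $z=0$ shows that $\limsup\|\nabla z\|_{L^2(\D_{T\eps})}\le C\|H\|_{L^2(\D)}$. Using~\eqref{eq:hardy} for the last term, we get
\[
\sqrt{\En^\eps[G]}\le\sqrt{\En^\eps_T[G]}+C\sum_{2^{j+2}\ge\sqrt T}\|H_j\|_{L^2(\D)}+\frac C{\ln T}\|H\|_{L^2(\D)} .
\]
In view of~\eqref{eq:Hj}, this proves~\eqref{eq:U3}.
\end{proof}

\subsection{The surface energy}\label{sec:strip}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
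Constants may now depend on $T$ and $G$. We consider sets $U$ that are either half-spaces $\HH(n,y)=\{(x-y)\cdot n<0\}$ or translates of $\D/\eps$, with $T\eps\le t_0$. We put $U_T=\{x\in U:\dist(x,\partial U)<T\}$.

\smallskip\noindent
\textbf{Step 1: The problem in a layer.}
Let $\mathcal V(U)$ be the closure of $C_c^\infty(U)$ in $H^1(U_T)$. For a half-space, it consists of all the functions of $H^1(U_T)$ that vanish on $\partial U$. By~\eqref{eq:hardy} and its analogue in a half-space, $\|v\|_{L^2(U_T)}\le C_0T\|\nabla v\|_{L^2(U_T)}$ on $\mathcal V(U)$.

Let $\varpi_y(x)=e^{-c|x-y|/T}$. Given $F$ with $\varpi_yF\in L^2(U_T)$, we seek $z$ such that $\varpi_yz\in\mathcal V(U)$ and
\begin{equation}\label{eq:layerpb}
\forall\xi\in C_c^\infty(U),\qquad\int_{U_T}\nabla\xi\cdot A\Theta=0,\qquad\text{where }\Theta=F-\nabla z .
\end{equation}
In the variables $v=\varpi_yz$ and $\tilde v=\xi/\varpi_y$, the bilinear form reads
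\[
\int_{U_T}(\nabla\tilde v+\tilde v\nabla\ln\varpi_y)\cdot A(\nabla v-v\nabla\ln\varpi_y).
\]
It is coercive on $\mathcal V(U)$ if $c$ is small in terms of $C_0$, $\lambda$ and $\Lambda$. There is thus a unique solution, and
\begin{equation}\label{eq:weight}
\int_{U_T}\varpi_y^2\big(z^2+|\nabla z|^2\big)\le C\int_{U_T}\varpi_y^2|F|^2 .
\end{equation}
Two weights with different centers are comparable, so $z$ does not depend on $y$. By uniqueness, it is also unchanged when $c$ is decreased.

The random variables $Y_y=\int_{\RR^d}\varpi_y^2\sum_i|\nabla w_i|^2$ have all their moments bounded, uniformly in $y$. We may hence take $U=\HH(n,y)$ and $F=\nabla w_p$. Then $\theta=w_p-z$ is the solution to~\eqref{eq:theta}, and $\Theta=\nabla\theta$.

\smallskip\noindent
\textbf{Step 2: Local energies.}
Fix a radial function $\rho\in C_c^\infty(\RR^d)$, with $\rho\ge0$ and $\rho=1$ on $B_{2T}$. For $y\in\partial U$ and $x\in U_T$, set
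\[
\rho^U_y(x)=\frac{\rho(x-y)}{\int_{\partial U}\rho(x-y')\,dS(y')},\qquad J(U,y,F)=\int_{U_T}\rho_y^U\,\Theta\cdot AF .
\]
The denominator is bounded from below, and $\int_{\partial U}\rho^U_y(x)\,dS(y)=1$. We only consider fields $F=\sum_ih_i\nabla w_i$ with bounded $h_i$. For these, \eqref{eq:weight} gives $|J(U,y,F)|\le CY_y$.

Take $U=\D/\eps$ and $F_\eps=F^\eps[G](\eps\,\cdot)$. Then~\eqref{eq:layerpb} is the Euler--Lagrange equation of $\En^\eps_T[G]$. Testing it with $z$, we find
\begin{equation}\label{eq:rep}
\frac1\eps\En^\eps_T[G]=\eps^{d-1}\int_{U_T}\Theta\cdot AF_\eps=\int_{\partial\D}J\left(\frac\D\eps,\frac x\eps,F_\eps\right)dS(x).
\end{equation}
For half-spaces, we write $J_T(p,n,y)=J(\HH(n,y),y,\nabla w_p)$. This is a quadratic form in $p$, and it is stationary in $y$.

\smallskip\noindent
\textbf{Step 3: Blow-up.}
Fix a realization with $Y_0<\infty$. Consider sets $U^j$, points $y^j\in\partial U^j$ and fields $F^j=\sum_ih_i^j\nabla w_i$. Assume that $y^j\to y$, and that the $h^j$ are uniformly bounded and converge locally uniformly to $p$. Assume also that $U^j\to\HH=\HH(n,y)$, in the sense that the signed distance functions converge locally uniformly and the surface measures converge weakly. We claim that
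\begin{equation}\label{eq:stab}
J(U^j,y^j,F^j)\longrightarrow J_T(p,n,y).
\end{equation}

Extend the solutions $z^j$ by zero outside $U^j$. By~\eqref{eq:weight}, a subsequence converges weakly in $H^1_{loc}(\{(x-y)\cdot n>-T\})$. The limit $z$ vanishes outside $\HH$, and $\varpi_yz\in H^1(\HH_T)$ by lower semicontinuity. Thus $\varpi_yz\in\mathcal V(\HH)$. The fields $\mathbf 1_{U^j_T}\Theta^j$ are bounded in $L^2_{loc}(\RR^d)$, and converge weakly to $\mathbf 1_{\HH_T}(\nabla w_p-\nabla z)$.

Any $\xi\in C_c^\infty(\HH)$ belongs to $C_c^\infty(U^j)$ for large $j$, so we may pass to the limit in~\eqref{eq:layerpb}. By uniqueness, $\nabla w_p-\nabla z=\nabla\theta$, and the whole sequence converges. Finally, the fields $\mathbf 1_{U_T^j}\rho^{U^j}_{y^j}AF^j$ are supported in a fixed ball and converge strongly in $L^2$. This proves~\eqref{eq:stab}.

By dominated convergence, \eqref{eq:stab} also holds in $L^2(\Omega)$. In particular, $(p,n,y)\mapsto J_T(p,n,y)$ is continuous with values in $L^2(\Omega)$.

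Let now $x\in\partial\D$ be a point where the graph is differentiable, and which is a Lebesgue point of its gradient. Almost every $x$ is of this type, and then $(\D-x)/\eps\to\HH(n(x),0)$ in the above sense. Given $\eps_j\to0$, write $x/\eps_j=k^j+y^j$ with $k^j\in\ZZ^d$ and $y^j\in\overline Q$. Along a subsequence, $y^j\to y$. By stationarity, translating all sets and points by $-k^j$ does not change the law of
\[
J\left(\D/\eps_j,x/\eps_j,F_{\eps_j}\right)-J_T\left(G(x),n(x),x/\eps_j\right).
\]
After this translation, both terms converge to $J_T(G(x),n(x),y)$ by~\eqref{eq:stab}. The difference therefore tends to zero in $L^2(\Omega)$. We infer from~\eqref{eq:rep} and dominated convergence in $x$ that
\begin{equation}\label{eq:step3}
\frac1\eps\En^\eps_T[G]-\int_{\partial\D}J_T\left(G(x),n(x),\frac x\eps\right)dS(x)\longrightarrow0\quad\text{in }L^2(\Omega).
\end{equation}

\noindent
\textbf{Step 4: Averaging along the boundary.}
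The family $\{J_T(p,n,y):|p|\le\|G\|_{L^\infty},\,|n|=1,\,y\in\overline Q\}$ is compact in $L^2(\Omega)$, so~\eqref{eq:mix} holds uniformly on it. The covariance of the integrand of~\eqref{eq:step3} at two distinct points thus tends to zero, and so does the variance of the integral. We may hence replace $J_T$ by $\E J_T$, which is continuous, and periodic in $y$.

For a continuous periodic function $\phi$, set
\[
\langle\phi\rangle_n(y)=\lim_{L\to\infty}\frac1{|\Delta_L|}\int_{\Delta_L(y)}\phi\,dS .
\]
For $\phi=e^{2i\pi k\cdot y}$ with $k\in\ZZ^d$, the limit is $\phi$ if $k\in\RR n$, and $0$ otherwise. By uniform approximation, the limit exists for every $\phi$, is periodic, depends only on $y\cdot n$, and equals $\int_Q\phi$ if $n$ is irrational. We claim that
\begin{equation}\label{eq:step4}
\int_{\partial\D}\Big(\E J_T(G(x),n(x),\cdot)-\big\langle\E J_T(G(x),n(x),\cdot)\big\rangle_{n(x)}\Big)\left(\frac x\eps\right)dS(x)\longrightarrow0 .
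\end{equation}
The Fej\'er sums of $\E J_T$ in $y$ converge uniformly with respect to $y$, $n$ and bounded $p$. It is thus enough to show that, for bounded measurable $h$ and $k\ne0$,
\[
\int_{\{x\in\partial\D:\ k\notin\RR n(x)\}}h(x)\,e^{2i\pi k\cdot x/\eps}\,dS(x)\longrightarrow0 .
\]
On the domain of integration, the tangential gradient of $x\mapsto k\cdot x$ does not vanish. By the coarea formula, the image of $dS$ under this map is absolutely continuous. The Riemann--Lebesgue lemma then gives~\eqref{eq:step4}.

\smallskip\noindent
\textbf{Step 5: Identification of $\kappa_T$.}
Let $\HH=\HH(n,y)$ and $\xi_L=\int_{\Delta_L(y)}\rho^\HH_{y'}\,dS(y')$. This function is uniformly Lipschitz on $\HH_T$, equals $1$ on $Z_{L-C,T}$, and vanishes outside $Z_{L+C,T}$. The function $\theta=w_p-z$ is the same for all $y'\in\partial\HH$. Testing~\eqref{eq:layerpb} with $\xi_Lz$, we obtain
\[
\int_{\Delta_L(y)}J_T(p,n,y')\,dS(y')=\int_{\HH_T}\xi_L\nabla\theta\cdot A\nabla w_p=\int_{\HH_T}\xi_L\nabla\theta\cdot A\nabla\theta-\int_{\HH_T}z\,\nabla\xi_L\cdot A\nabla\theta .
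\]
By~\eqref{eq:weight}, the expectation of the right-hand side equals $\E\int_{Z_{L,T}}\nabla\theta\cdot A\nabla\theta+O(L^{d-2})$. Hence $\kappa_T$ exists and equals $\langle\E J_T(p,n,\cdot)\rangle_n$. Together with~\eqref{eq:step3} and~\eqref{eq:step4}, this proves all the claims except the characterization of $\kappa_T=0$.

\smallskip\noindent
\textbf{Step 6: Nondegeneracy.}
If $\nabla w_p=0$, then $\theta$ is constant and $\kappa_T=0$. Conversely, let $n$ be irrational, and set
\[
\phi(y)=\E\min_{a\in\RR}\int_{\Delta_1(y)}|w_p-a|^2\,dS .
\]
This function is periodic. It is continuous, because translations are continuous in $H^1_{loc}$. Recall that $\theta=w_p$ on $\partial\HH$. We apply the trace and Poincar\'e inequalities to $\theta$ in the cylinder of base $\Delta_1(y')$ and height $T$, and average over $y'\in\Delta_L(y)$. This gives
\[
\kappa_T(p,n,y)\ge c\,\langle\phi\rangle_n=c\int_Q\phi .
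\]
If $\kappa_T=0$, then $\phi=0$. Almost surely, $w_p$ is then invariant under the translations of $n^\perp$.

Fix $t>0$ and let $\Psi=\Gamma_t*\nabla w_p$. This field is stationary, continuous with values in $L^2(\Omega)$, and invariant under $n^\perp$. Since $n$ is irrational, there exist $k^j\in\ZZ^d$ with $|k^j|\to\infty$ and $k^j\cdot n\to0$. Then
\[
\Psi(x)\circ\tau_{k^j}=\Psi\big(x+(k^j\cdot n)n\big)\longrightarrow\Psi(x)\quad\text{in }L^2(\Omega),
\]
and~\eqref{eq:mix} forces $\Psi(x)$ to be deterministic. So $\Psi$ is periodic, and $\Psi=\langle\Psi\rangle_n=\int_Q\Psi=0$. Letting $t\to0$, we conclude that $\nabla w_p=0$.
\end{proof}

\subsection{Removal of the local average}

\begin{proof}[Proof of Lemma~\ref{lem:remove}]
By the De Giorgi--Nash theorem, there exists $\alpha_0\in(0,1)$ such that any $A$-harmonic function $v$ satisfies $\int_{B_r}|\nabla v|^2\le C(r/r')^{d-2+2\alpha_0}\int_{B_{r'}}|\nabla v|^2$ on concentric balls with $r\le r'$. Comparing $W$ with its $A$-harmonic replacement in $B_{r'}(x)$, we get
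\[
\int_{B_r(x)}|\nabla W|^2\le C\Big(\frac r{r'}\Big)^{d-2+2\alpha_0}\int_{B_{r'}(x)}|\nabla W|^2+C\int_{B_{r'}(x)}|F|^2 .
\]
For $\alpha=\alpha_0/2$, Campanato's iteration (see~\cite[Chapters~3 and~4]{HL}) yields $\mathcal M_l(\nabla W)\le C\mathcal N_l(W)$.

For $v\in H^1(Q+l)$ with mean $\bar v$, we have $|v(x)-\bar v|\le C\int_{Q+l}|\nabla v(y)|\,|x-y|^{1-d}dy$. Taking $v=W$ and summing over dyadic annuli, we obtain
\begin{equation}\label{eq:sup}
\sup_{Q+l}W^2\le C\mathcal N_l(W).
\end{equation}
For general $v$, the Cauchy--Schwarz inequality gives $|v(x)-\bar v|^2\le C\int_{Q+l}|\nabla v(y)|^2|x-y|^{2-d-\alpha}dy$. Moreover, $\int_{Q+l}|\nabla W(x)|^2|x-y|^{2-d-\alpha}dx\le C\mathcal M_l(\nabla W)$ for $y\in Q+l$. Hence
\begin{equation}\label{eq:mult}
\int_{Q+l}|\nabla W|^2|v-\bar v|^2\le C\mathcal N_l(W)\int_{Q+l}|\nabla v|^2 .
\end{equation}

Extend $h$ to $H^1(\RR^d)$, and let $\bar h_l$ be its mean on $\eps(Q+l)$. On the part of this cell that lies in $\D$, Poincar\'e's inequality gives $|M_\eps h-\bar h_l|^2\le C\eps^{2-d}\int_{B_{C\eps}(\eps l)}|\nabla h|^2$. We write
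\[
\nabla(\eps W^\eps h)-(\nabla W)^\eps M_\eps h=(\nabla W)^\eps(h-\bar h_l)+(\nabla W)^\eps(\bar h_l-M_\eps h)+\eps W^\eps\nabla h .
\]
The first term is bounded by~\eqref{eq:mult} after rescaling, and the second by the previous inequality. The third term and the boundary term are bounded by~\eqref{eq:sup}. The lemma follows with
\[
a_l=C\int_{B_{C\eps}(\eps l)}|\nabla h|^2+C\int_{\partial\D\cap\eps(\overline Q+l)}h^2\,dS.\qedhere
\]
\end{proof}

\end{document}
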